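# Sharp correlation asymptotics for non-translation invariant lattice spin systems at fixed temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading asymptotics of the truncated two-point function of real-valued lattice spins with slowly varying potentials. The temperature is fixed. It is either low, or arbitrary if the on-site potentials are convex and the coupling is harmonic. The coupling need not be weak, and nothing is assumed about the geodesics of the underlying Finsler metric. The same formulas hold for the inverse Hessian of the energy.

## 1 Introduction

This article concerns the decay of correlations in lattice systems of real-valued spins whose potentials vary slowly in space. For translation invariant systems one expects the Ornstein–Zernike law: an exponential, multiplied by the power $-(d-1)/2$ of the distance. For continuous spins it was proved at high temperature in [PL]. At low temperature it was proved in [Sj1, BJS, Sj2], starting from the Helffer–Sjöstrand formula [HS]. Results without a small parameter are known for Ising models [CIV, Ot]; see [LS] for a recent general theory and further references.

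Bach and Møller [BM] dispensed with translation invariance. For weak coupling and large inverse temperature $\beta$, they bounded the correlation by the powers $1\pm C\beta^{-1/2}$ of the entries of $E''(0)^{-1}$, the inverse Hessian of the energy at its minimum. Matte [Ma] placed the spins on $h\mathbb Z^d$ and computed the asymptotics of $E''(0)^{-1}_{xy}$ as $h\to0$. He assumed that $x$ and $y$ are joined by a unique minimizing geodesic of a certain Finsler metric and are not conjugate along it. To our knowledge this is still the most precise result. Related Agmon estimates are proved in [KR, Ka], and the method of [Ma] was carried over to the Dirac operator in [MW].

These results leave two questions open. The bounds of [BM] contain an undetermined factor $\exp(\pm C\beta^{-1/2}/h)$, so at fixed temperature they give neither the prefactor nor the exact decay rate of the correlation. Moreover, the cut locus is excluded even for the Hessian.

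We answer both questions. We compute the correlation itself, with relative error $O(h)$, for all pairs $x\ne y$, in terms of a Finsler metric that depends on $\beta$. Off the cut locus the formula is uniform down to the lattice scale. On the cut locus the power $h^{(d-1)/2}$ survives exactly when no minimizing geodesic has conjugate endpoints, and it can disappear completely. For $P(\varphi)_d$-models with uniformly convex polynomials our results hold at every temperature and coupling.

The proof has two parts. We show that the correlation is, off the diagonal, a multiple of the Green kernel of a non-negative matrix that decays strictly faster than the correlation. This is a form of the mass gap condition of Ornstein and Zernike. At low temperature we obtain it from a Feshbach reduction and a form bound, following [Sj1, BJS, BM]. In the convex case we use the random walk behind the formula of [HS] and split off a small rank one term, in the spirit of Nummelin's construction of renewal times. We then analyse the Green kernel by a real WKB construction and the maximum principle. The cut locus is treated by adapting Molchanov's method for heat kernels [Mo, BBN].

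Section 2 states the results. Section 3 introduces the non-negative matrix, and Section 4 constructs an approximate Green kernel. Section 5 derives the asymptotics. The mass gap is proved in Sections 6 and 7. Appendix A deals with the thermodynamic limit.

## 2 Hypotheses and main results

Let $d\ge2$, $J>0$, $R\ge1$ and $h\in(0,1]$. Spins $\sigma_x\in\mathbb R$, $x\in\mathbb Z^d_h=h\mathbb Z^d$, have the formal energy
$$E(\sigma)=\sum_xD(x,\sigma_x)+\frac J2\sum_{0<|x-y|\le hR}W\big(\tfrac{x+y}2,\tfrac{x-y}h,\sigma_x-\sigma_y\big).$$
Primes on $D$ and $W$ denote derivatives in the last variable $\theta$. We let $N_R$ be the number of $\ell\in\mathbb Z^d$ with $0<|\ell|\le R$, and put $\langle n\rangle=\max\{1,|n|\}$. Inequalities between lattice kernels are meant entrywise.

**Hypothesis 2.1.** The functions $D$ and $W(\cdot,\ell,\cdot)$ are smooth, and $W$ is even in $\ell$ and in $\theta$. The functions $D''(\cdot,0)$ and $W''(\cdot,\ell,0)$ belong to $C_b^\infty(\mathbb R^d)$. Moreover $D''(x,0)\ge m>0$ and $W''(x,\ell,0)\ge0$, with $W''(x,\ell,0)\ge1$ if $|\ell|=1$.

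**Hypothesis 2.2.** Hypothesis 2.1 holds, $D(x,0)=W(x,\ell,0)=0$, and $\theta D'\ge m\theta^2$. Each $\partial_x^\alpha D''$ and $\partial_x^\alpha W''$ is bounded by a polynomial in $\theta$, uniformly in $x$. Finally, one of the following holds, uniformly in $x$.

**(L)** We have $|D''(x,\theta)-D''(x,0)|\le C|D'(x,\theta)|$, $|W''|+|W'''|\le C$ and $J\theta W'\ge-m\theta^2/(4N_R)$. The inverse temperature satisfies $\beta\ge\beta_0$, where $\beta_0$ is sufficiently large and independent of $h$.

**(C)** $W$ is quadratic in $\theta$ and $D''\ge m$. For some $0\le b<a-2$ we have $\theta D'\ge c|\theta|^a-C$ and $|D'''|\le C\langle\theta\rangle^b$. The inverse temperature $\beta>0$ is arbitrary.

**Remark 2.3.** Hypothesis 2.1 follows from [Ma, Hypothesis 2.1]. It requires neither small $J$ nor the condition $2\inf D''(\cdot,0)>\sup D''(\cdot,0)$ used there. For small $J$ the hypothesis of [Ma] also implies (L), so the only new requirement in Hypothesis 2.2 is the bound on $x$-derivatives. If $\theta W'\ge0$, then (L) admits every $J$. Case (C) includes all $D=\sum_{i=2}^{2n}c_i(x)\theta^i$ with $n\ge2$, $c_i\in C_b^\infty$, $\inf c_{2n}>0$ and $D''\ge m$.

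For a finite set $\Lambda$ and a boundary condition $\omega$, let $\mu_\Lambda^\omega$ be the probability measure with density proportional to $e^{-\beta E_\Lambda(\cdot|\omega)}$. A Gibbs measure for these kernels is *tempered* if almost every configuration grows at most polynomially. Under Hypothesis 2.2 there is exactly one (Proposition A.1), and $\operatorname{Cor}_{\beta,h}$ denotes its covariance. Throughout the article $G_h$ is either of the kernels
$$G_h(x,y)=E''(0)^{-1}_{xy}\ \ \text{(Hypothesis 2.1)},\qquad G_h(x,y)=\beta\operatorname{Cor}_{\beta,h}(\sigma_x;\sigma_y)\ \ \text{(Hypothesis 2.2)}.$$

Replacing the first argument of $D$ and $W$ by a constant $w\in\mathbb R^d$ gives a translation invariant *frozen* model on $\mathbb Z^d$. Let $G^w(\ell)$ be its kernel, and put $\widehat G(w,p)=\sum_\ell G^w(\ell)e^{\ell\cdot p}$.

**Theorem 2.4.** *The series $\widehat G(w,\cdot)$ converges precisely in the interior of a symmetric, strictly convex body $\mathfrak k_w$ with smooth boundary $\mathfrak f_w$. The function $H=-1/\widehat G$ extends smoothly in $(w,p)$ across $\mathfrak f_w$, where $H=0$ and $\nabla_pH\ne0$. The support function $F(w,\cdot)$ of $\mathfrak k_w$ is a reversible Finsler structure, uniformly equivalent to the Euclidean one.*

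*For the inverse Hessian,*
$$H(w,p)=J\sum_\ell W''(w,\ell,0)(\cosh(\ell\cdot p)-1)-D''(w,0).$$
*If $F_\infty$ denotes the corresponding structure, then $F=(1+O(\beta^{-1/2}))F_\infty$ for the correlation in case (L).*

*Proof.* See Lemma 3.2 and the end of Section 6. □

Let $d_F$ be the Finsler distance. The geodesics starting at $y$ are the projections $Q(t,p)$ of the Hamiltonian trajectories of $H$ starting at $(y,p)$, $p\in\mathfrak f_y$. We equip $\mathfrak f_y$ with the measure $\lambda_y=dS/|\nabla_pH|$.

Let $\gamma$ be a geodesic with $Q(\tau,p)=x$ and with initial and final velocities $v_y$ and $v_x$. We let $\Theta_\gamma$ be the Jacobian of $Q:(0,\infty)\times\mathfrak f_y\to\mathbb R^d$ at $(\tau,p)$ with respect to $dt\,d\lambda_y$. Thus
$$\Theta_\gamma=\left|\det\begin{pmatrix}0&-{}^tv_y\\ v_x&X\end{pmatrix}\right|,\qquad X=\partial_pQ(\tau,p).\tag{2.1}$$
The corank of the differential of $Q$ is the *order of conjugacy* of $\gamma$.

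Let $\Omega$ consist of the diagonal and of all pairs $(x,y)$ that are joined by exactly one minimizing geodesic $\gamma$, with $\Theta_\gamma\ne0$. For such pairs we write $\Theta(x,y)=\Theta_\gamma$. We use the following standard facts [BCS, Chapter 8]. The set $\Omega$ is open, and $d_F$ and $\Theta$ are smooth on $\Omega$ off the diagonal. An interior point of a minimizing geodesic forms a pair in $\Omega$ with either endpoint. Finally, we put
$$\mathcal N_\kappa=\{z:\ d_F(x,z)+d_F(z,y)\le d_F(x,y)+\kappa\}.$$

**Theorem 2.5.** *Let $x\ne y$ be points of $\mathbb Z_h^d$, let $r=d_F(x,y)$, and let $h$ be small.*

*(i) Uniformly for $(x,y)$ in compact subsets of $\Omega$, which may meet the diagonal,*
$$G_h(x,y)=\Big(\frac h{2\pi}\Big)^{\frac{d-1}2}\frac{e^{-r/h}}{\sqrt{\Theta(x,y)}}\Big(1+O\Big(\frac h{|x-y|}\Big)\Big).$$

*(ii) Let $0\le\psi\in C_0^\infty((0,1))$ have integral one. Uniformly on any compact set of pairs $x\ne y$, and for every sufficiently small $\kappa>0$,*
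$$G_h(x,y)=\frac{1+O(h)}{(2\pi)^{d-1}\,r}\int_{\mathcal N_\kappa}\psi\Big(\frac{d_F(z,y)}r\Big)\frac{(p_z\cdot v_z)\,e^{-(d_F(x,z)+d_F(z,y))/h}}{\sqrt{\Theta(x,z)\,\Theta(z,y)}}\,dz,$$
*where $p_z=\nabla_zd_F(z,y)$ and $v_z=\nabla_pH(z,p_z)$.*

*Proof.* See Sections 5.1 and 5.2. □

**Corollary 2.6.** *Put $\mathcal P_h=G_h(x,y)e^{d_F(x,y)/h}$. Uniformly for lattice points $x\ne y$ in a bounded set and for small $h$,*
$$c\,(h/|x-y|)^{(d-1)/2}\le\mathcal P_h\le C.$$
*Now fix $x\ne y$ and let $h\to0$ through values for which $x,y\in\mathbb Z^d_h$. Let $\mathcal M\subset\mathfrak f_y$ be the set of initial momenta of minimizing geodesics from $y$ to $x$, and let $k$ be the largest order of conjugacy among them.*

*(a) If $k=0$, then $\mathcal M$ is finite and $\mathcal P_h=(h/2\pi)^{(d-1)/2}\big(\sum_\gamma\Theta_\gamma^{-1/2}+O(h)\big)$, summed over the minimizing geodesics.*

*(b) In general, $c\,h^{(d-1)/2-k/4}\le\mathcal P_h\le C\,h^{(d-1-k)/2}$.*

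*(c) $\mathcal P_h$ converges, and the limit is positive if and only if $\lambda_y(\mathcal M)>0$.*

*Proof.* See Section 5.3. □

**Remark 2.7.** For the inverse Hessian, small $J$ and a fixed pair in $\Omega$, part (i) of Theorem 2.5 is [Ma, Theorem 2.6]. There $\Theta^{-1/2}$ is expressed through Jacobi fields. (The exponent $1/2$ on the determinant in [Ma, Propositions 8.1 and 8.2] should read $-1/2$.) We do not treat the limit $|x-y|\to\infty$, and outside case (C) our results on the correlation require low temperature.

**Example 2.8.** The bound $\mathcal P_h\le C$ is attained. Take $R=J=1$, $W=\theta^2/2$ and $D=b(z)\theta^2/2$, so that the two kernels $G_h$ coincide. Then $H=T(p)-b(z)$ with $T(p)=2\sum_i(\cosh p_i-1)$.

Let $F_0$ be the norm belonging to $b\equiv1$, and put $y=0$, $x=e_1$, $r=F_0(e_1)$. Choose $\phi$ with compact support, smooth off $\{x,y\}$, such that near the segment $[y,x]$
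$$\phi(z)=(1-\chi(z_1))F_0(z)+\chi(z_1)(r-F_0(x-z)).$$
Here $\chi$ is smooth and rises from $0$ to $1$ within $[1/3,2/3]$. Then $T(\nabla\phi)=1$ on the segment and near $x$ and $y$. Choose $b\in C_b^\infty$ with $\inf b>0$ and $b\ge T(\nabla\phi)$, with equality near the segment.

Every curve from $y$ to $x$ has length at least $\phi(x)-\phi(y)=r$. The flow lines of $\nabla T(\nabla\phi)$ close to the segment are radial near $y$ and near $x$. Hence they join these points, and they have length $r$. Thus $\lambda_y(\mathcal M)>0$.

## 3 A related transition operator

It is convenient to treat the lattice spacing as a parameter. For $w\in\mathbb R^d$ and $|t|\le1$, consider the model on $\mathbb Z^d$ with potentials $D(w+tj,\cdot)$ and $W(w+t\frac{j+k}2,j-k,\cdot)$. Let $G=G^{w,t}$ be its kernel. Then $G_h(x,y)=G^{0,h}(x/h,y/h)$, the value $t=0$ gives the frozen model, and
$$G^{w,t}(j,k)=G^{w,t}(k,j)=G^{w,-t}(-j,-k)=G^{w+ti,t}(j-i,k-i).\tag{3.1}$$
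Sections 3–5 use only (3.1) and the following proposition, which is proved in Sections 6 and 7 and Appendix A.

**Proposition 3.1.** *There is $\varepsilon>0$ such that, uniformly in $(w,t)$, we have $\varepsilon\sum_k|G(j,k)|\le1/4$,*
$$|\partial_{w,t}^\alpha G(j,k)|\le C_\alpha\langle j\rangle^{|\alpha|}e^{-c_\alpha|j-k|},\tag{3.2}$$
*and the matrix $K=\varepsilon G(1+\varepsilon G)^{-1}$ satisfies*
$$0\le K(j,k)\le Ce^{-c|j-k|}G(j,k),\qquad K(j,k)\ge c\ \text{ if }|j-k|=1.\tag{3.3}$$

The row sums of $K$ are at most $1/3$. Since $\partial K=\varepsilon(1-K)(\partial G)(1-K)$, the matrix $K$ also satisfies (3.2). We put
$$\Gamma=G+\varepsilon^{-1}=\varepsilon^{-1}\sum_{n\ge0}K^n,\qquad\mathcal F=\Gamma^{-1}=\varepsilon(1-K).$$
Off the diagonal $\Gamma=G$. From $\Gamma\ge\Gamma K$ we obtain the Harnack inequality
$$\Gamma(j,k)\ge c\,\Gamma(j,k')\qquad(|k-k'|=1).\tag{3.4}$$
We shall use repeatedly the interpolation inequality on a cube of side $\rho\le1$:
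$$\|\partial^\alpha\phi\|_\infty\le C\rho^{-|\alpha|}\|\phi\|_\infty^{1-|\alpha|/N}\|\phi\|_{C^N}^{|\alpha|/N}\qquad(|\alpha|<N).\tag{3.5}$$

For the frozen model let $\widehat K(w,p)=\sum_\ell K^w(\ell)e^{\ell\cdot p}$. Put $\mathfrak k_w=\{p:\widehat K(w,p)\le1\}$, and let $F(w,\cdot)$ be its support function.

**Lemma 3.2.** *The first paragraph of Theorem 2.4 holds, and*
$$\Gamma^w(\ell)\le Ce^{-F(w,\ell)},\qquad|\partial_w^\alpha K^w(\ell)|\le C_\alpha e^{-F(w,\ell)-c|\ell|}.\tag{3.6}$$

*Proof.* The set $\mathfrak k_w$ is closed, convex and symmetric. By (3.2) and (3.3) it lies between two fixed balls. Convexity and $\widehat K(w,0)\le1/3$ give
$$\widehat K(w,sp)\le1-\tfrac23(1-s)\qquad(p\in\mathfrak k_w,\ 0\le s\le1).\tag{3.7}$$
For $s<1$ the series $\sum_\ell\Gamma^w(\ell)e^{s\ell\cdot p}$ therefore converges. Decomposing paths at their first visit to a point gives $\Gamma^w(\ell+\ell')\Gamma^w(0)\ge\Gamma^w(\ell)\Gamma^w(\ell')$. Applying this to the multiples of $\ell$, we get $\Gamma^w(\ell)e^{s\ell\cdot p}\le\Gamma^w(0)$. This proves the first bound in (3.6). With (3.3) it proves the second for $\alpha=0$. In particular $\widehat K$ is analytic in $p$ on a fixed neighbourhood of $\mathfrak k_w$, and it equals $1$ on $\mathfrak f_w$.

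On $\mathfrak k_w\cap\mathfrak k_{w'}$ both series $\widehat K$ have uniformly small tails. By (3.2) their difference tends to zero uniformly as $|w-w'|\to0$. Applying (3.7) at the point where a ray leaves this intersection gives $F(w',\cdot)=(1+o(1))F(w,\cdot)$ uniformly. Now (3.2) and (3.5), on a small cube and with $N$ large, give (3.6) for all $\alpha$.

Thus $\widehat K$ is smooth with bounded derivatives near the bodies, and $\widehat K_{pp}\ge c$ by (3.3). The remaining assertions follow, because $1+\varepsilon\widehat G=\sum_n\widehat K^n$ and hence $H=\varepsilon(\widehat K-1)/\widehat K$. □

The functions $H$ and $\varepsilon(\widehat K-1)$ have the same gradient on their common zero set, so they define the same $\Theta_\gamma$ and $v_z$. **Until the end of Section 5 we write $H$ for $\varepsilon(\widehat K-1)$.** Thus
$$H(w,p)=-\sum_\ell f(w,\ell)e^{-\ell\cdot p},\qquad f(w,\ell)=\varepsilon(\delta_{\ell0}-K^w(\ell)).$$
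Since $F$ is uniformly Lipschitz in $w$,
$$|d_F(x,x')-F(\tfrac{x+x'}2,x-x')|\le C|x-x'|^2.\tag{3.8}$$

**Lemma 3.3.** *For every $\theta\in(0,1)$ and all sufficiently small $h$,*
$$\Gamma_h(x,y)\le C_\theta e^{-(1-\theta)d_F(x,y)/h}.\tag{3.9}$$
*For small $h$ and $x'=x+h\ell$, $w=x+h\ell/2$, we also have*
$$|\mathcal F_h(x,x')|\le Ce^{-d_F(x,x')/h-c|\ell|},\tag{3.10}$$
$$|\mathcal F_h(x,x')-f(w,\ell)|\le Ch^2e^{-F(w,\ell)-c|\ell|}\quad\text{if }|h\ell|\le c.\tag{3.11}$$

*Proof.* Mollify $(1-\theta)\min\{d_F(\cdot,y),T\}$ at scale $Nh$, and call the result $\phi$. If $Nh$ is small, then $\nabla\phi(x)\in(1-\theta/2)\mathfrak k_x$, and the second derivatives of $\phi$ are $O(1/(Nh))$. The function
$$Z(s)=\sup_{x,x'}\varepsilon\Gamma_h(x,x')e^{s(\phi(x')-\phi(x))/h},\qquad0\le s\le1,$$
is continuous because $\phi$ is bounded, and $Z(0)\le3/2$.

Suppose $Z(s)\le5/\theta$. We use (3.2) for $|\ell|\le M$ and (3.3) for $|\ell|>M$, and obtain
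$$\sum_{x'}K_h(x,x')e^{s(\phi(x')-\phi(x))/h}\le\widehat K(x,s\nabla\phi(x))+O_M(h+1/N)+C\theta^{-1}e^{-cM}.$$
By (3.7) this is at most $1-\theta/4$ if we choose $M$ large, then $N$ large, then $h$ small. Summing the Neumann series gives $Z(s)\le4/\theta$. By continuity $Z(1)\le4/\theta$. Letting $T\to\infty$ gives (3.9), and (3.10) follows from (3.3) with $\theta$ small. These arguments apply uniformly to all translates of the lattice.

By (3.1) the function $t\mapsto K^{w-t\ell/2,t}(0,\ell)$ is even. By (3.8) and (3.10) it is bounded by $Ce^{-F(w,\ell)-c|\ell|}$ for $|t|\le c/\langle\ell\rangle$. Its derivatives are bounded by polynomials in $|\ell|$. By (3.5) its second derivative obeys the exponential bound with a smaller $c$. Taylor's formula gives (3.11). □

## 4 Construction of an approximate Green kernel

### 4.1 The Hamilton–Jacobi and transport equations

Let $\Theta_w(x-y)$ denote the Jacobian (2.1) for the frozen Hamiltonian $H(w,\cdot)$. It is homogeneous of degree $d-1$.

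**Lemma 4.1.** *(i) On $\Omega$, off the diagonal, put $p=\nabla_xd_F(x,y)$ and $v=\nabla_pH(x,p)$. Then*
$$H(x,p)=0,\qquad\big(v\cdot\nabla_x+\tfrac12\operatorname{div}v\big)\Theta(x,y)^{-1/2}=0.$$

*(ii) Locally uniformly in $y$ there is $r_0>0$ with the following property. The functions $d_F(y+r\omega,y)/|r|$ and $\Theta(y+r\omega,y)/|r|^{d-1}$ extend to smooth positive functions of $(y,r,\omega)$ for $|r|\le2r_0$ and $1/2\le|\omega|\le2$. For fixed $n\ne0$, with $x=y+tn$ and $w=y+tn/2$, we have, as $t\downarrow0$,*
$$d_F(x,y)/t=F(w,n)+O(t^2),\qquad\Theta(x,y)/\Theta_w(tn)=1+O(t^2).$$

*Proof.* (i) The first equation is the Hamilton–Jacobi equation for the distance. The map $Q$ sends $\partial_t$ to $v$, and it sends the $\partial_t$-invariant measure $dt\,d\lambda_y$ to $\Theta^{-1}dx$. Hence $\operatorname{div}(\Theta^{-1}v)=0$, which is the second equation.

(ii) Write $Q(t,p)=y+tq(t,p)$, with $q$ smooth and $q(0,p)=\nabla_pH(y,p)$. Setting $t=r\varsigma$, the equation $Q=y+r\omega$ becomes
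$$\varsigma\,q(r\varsigma,p)=\omega,\qquad H(y,p)=0.$$
At $r=0$ this has one solution with $\varsigma>0$, and its Jacobian is $\pm\Theta_y(\omega)\ne0$. So $\varsigma$ and $p$ are smooth in $(y,r,\omega)$. Negative $r$ is covered by the symmetry $(t,p)\mapsto(-t,-p)$. Short geodesics are minimizing, their length is $|\int_0^tp\cdot\nabla_pH|$, and $X=t\,\partial_pq$. This gives the smooth extensions, with values $F(y,\omega)$ and $\Theta_y(\omega)$ at $r=0$.

Reversing a geodesic replaces $X$ by ${}^tX$, since the flow is symplectic. Hence $\Theta$ is symmetric, as is $d_F$. When expressed in terms of the midpoint, both extensions are therefore even in $r$. This gives the last assertion. □

### 4.2 The frozen Green kernel

Put $g(w,n)=\Gamma^w(n)$. It is positive by (3.4).

**Lemma 4.2.** *Locally uniformly in $w$, and for $n\ne0$,*
$$g(w,n)e^{F(w,n)}=(2\pi)^{-\frac{d-1}2}\Theta_w(n)^{-1/2}\big(1+g_1(w,n)+g_2(w,n)\big).$$
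*Here $g_1$ is smooth and homogeneous of degree $-1$ in $n$, and $\partial_w^\alpha g_2=O(|n|^{-2})$.*

*Proof.* Choose $p\in\mathfrak f_w$ with $p\cdot n=F(w,n)$. Then $v=\nabla_pH(w,p)$ is a positive multiple of $\omega=n/|n|$. By (3.3),
$$\operatorname{Re}H(w,p-i\xi)\le-c|\xi|^2\qquad(\xi\in[-\pi,\pi]^d).$$
Insert $-1/H=\int_0^\infty e^{\tau H}d\tau$ into the Fourier inversion formula, and shift the contour for each $\tau$. This gives
$$g\,e^F=(2\pi)^{-d}\int_0^\infty\int_{\mathbb T^d}e^{in\cdot\xi+\tau H(w,p-i\xi)}\,d\xi\,d\tau.$$
After a smooth cut-off, the part away from $\xi=0$ is a Fourier coefficient of a smooth function. It is thus $O(|n|^{-\infty})$.

Near $\xi=0$ put $\tau=|n|s$. The integrand becomes $e^{i|n|\Psi}$ with $\Psi=\omega\cdot\xi-isH(w,p-i\xi)$ and $\operatorname{Im}\Psi\ge0$. If $s|v|\notin[1/2,2]$, then $|\nabla_\xi\Psi|\ge c(1+s)$, and integration by parts gives $O(|n|^{-\infty})$. The only critical point is $\xi=0$, $s=1/|v|$. There
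$$\det(\Psi''/i)=\det\begin{pmatrix}0&i\,{}^tv\\ iv&sH_{pp}\end{pmatrix}=\Theta_w(\omega).$$
Stationary phase [Hö, Theorems 7.7.1 and 7.7.5] gives a complete expansion with smooth coefficients and the stated leading term.

Finally, $\partial_wg=-g*\partial_wf*g$. Together with (3.6) this bounds each $\partial_w^\alpha(ge^F)$ by a polynomial in $|n|$. Applying (3.5) to a remainder of high order shows that the expansion may be differentiated in $w$. □

### 4.3 The approximate solution

Fix $y$. For $t>0$ and $n\in\mathbb Z^d\setminus\{0\}$, put $x=y+tn$ and $w=y+tn/2$. If $(x,y)\in\Omega$, we define
$$u_t(n)=g(w,n)\,e^{F(w,n)-d_F(x,y)/t}\Big(\frac{\Theta_w(tn)}{\Theta(x,y)}\Big)^{1/2},\qquad U_t(n)=\langle n\rangle^{-\frac{d-1}2}e^{-d_F(x,y)/t}.$$
We also set $u_t(0)=g(y,0)$ and $U_t(0)=1$. For $t=h$ we write $u(x)$ and $U(x)$. On compact subsets of $\Omega$ we have $u\asymp U$, and by Lemma 4.2
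$$u(x)=(h/2\pi)^{\frac{d-1}2}\Theta(x,y)^{-1/2}e^{-d_F(x,y)/h}\big(1+O(1/|n|)\big).\tag{4.1}$$

**Proposition 4.3.** *Let $(x,y)$ range over the lattice points of a compact subset of $\Omega$, and let $\delta>0$ be small. There is $N$ such that, for small $h$,*
$$\sum_{|x'-x|\le\delta}\mathcal F_h(x,x')u(x')=\delta_{xy}+O(h^2)U(x),\tag{4.2}$$
$$\sum_{|x'-x|\le\delta}\mathcal F_h(x,x')u(x')\frac{d_F(x',y)}h\ge cU(x)-C\,\mathbf 1_{|x-y|\le Nh}.\tag{4.3}$$

*Proof.* By (3.8) and the triangle inequality, for $t|\ell|\le\delta$,
$$\big|d_F(y+t(n+\ell),y)-d_F(y+tn,y)\big|/t\le F(y+tn+t\ell/2,\ell)+C\delta|\ell|.\tag{4.4}$$
So by (3.11) we may replace $\mathcal F_h$ by $f$ in (4.2). Keep $n=(x-y)/h$ and the range $|\ell|\le\delta/h$ fixed, and put
$$\varrho(t)=U_t(n)^{-1}\Big(\sum_\ell f(y+tn+t\ell/2,\ell)\,u_t(n+\ell)-\delta_{n0}\Big).$$
We must show that $\varrho(h)=O(h^2)$. If $|x-y|\le r_0$, then $\varrho$ is smooth on $[0,h]$ by Lemma 4.1(ii), and we claim that
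$$|\partial_t^k\varrho|\le C\langle n\rangle^{k-2}\qquad(k\le2).\tag{4.5}$$
If $|x-y|>r_0$, we claim (4.5) only for $k=0$ and $t=h$, which then suffices.

By (3.6) and (4.4), the $\ell$-th term of $\varrho$ and its $t$-derivatives are $O((\langle n\rangle\langle\ell\rangle)^Ce^{-c|\ell|})$. This settles bounded $n$ and the terms with $|\ell|>|n|/2$.

For the other terms put $s=1/|n|$, $r=t|n|$, $\omega=n/|n|$ and $S(r,\omega')=d_F(y+r\omega',y)/r$. By Lemma 4.2 the $\ell$-th term equals
$$f(y+r\omega+rs\ell/2,\ell)\,\exp\Big(-\frac{S(r,\omega+s\ell)-S(r,\omega)}s\Big)\,(b_0+sb_1+s^2b_2)(r,\omega+s\ell).$$
Here $b_0(r,\omega')=(r/2\pi)^{(d-1)/2}\Theta(y+r\omega',y)^{-1/2}$ and $b_1$ are smooth, while $b_2$ and its $r$-derivatives are bounded.

Expand to first order in $s$. The remainder and its $r$-derivatives are $O(s^2e^{-c|\ell|})$. Sum the two explicit terms over all $\ell\in\mathbb Z^d$, which introduces an error $O(e^{-c|n|})$. With $p$ and $v$ taken at $y+r\omega$, the result is
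$$-H(y+r\omega,p)(b_0+sb_1)+rs\big(v\cdot\nabla_x+\tfrac12\operatorname{div}v\big)b_0.$$
This vanishes identically by Lemma 4.1(i). Since $\partial_t=|n|\partial_r$, we obtain (4.5).

For $|x-y|\le r_0$ it remains to show that $\varrho(0)$ and $\varrho'(0)$ are $O(h^\infty)$. In computing them we may sum over all $\ell$. By Lemma 4.1(ii) we may also replace $u_t(n')$ by $g(y+tn'/2,n')$. At $t=0$ the bracket in $\varrho$ is then $(f*g)(n)-\delta_{n0}=0$. Its first derivative is the value at $n$ of
$$\tfrac12\sum_i\big[M_i(\partial_if*g)+\partial_if*M_ig+f*M_i\partial_ig\big],$$
where $\partial_i=\partial_{w_i}$ and $M_i$ is multiplication by the $i$-th lattice coordinate. This vanishes, because $M_i$ is a derivation for convolution and $\partial_ig=-(\partial_if*g)*g$. Taylor's formula now proves (4.2).

In (4.3) write $d_F(x',y)=d_F(x,y)+(d_F(x',y)-d_F(x,y))$. By (4.2) the first part contributes $O(h)U(x)$. The second is always $O(U(x))$. For large $|n|$, the zeroth order of the expansion above shows that it equals $u(x)(p\cdot v+O(1/|n|))$. Since $p\cdot v\ge c$ by convexity, (4.3) follows. □

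## 5 Calculation of the leading asymptotics

### 5.1 Off the cut locus

Let $(x,y)$ range over a compact subset of $\Omega$, and put $n=(x-y)/h$. The pairs $(z,y)$ with $z$ on the minimizing geodesic form a compact subset of $\Omega$. For small $\kappa$ the same is therefore true of the pairs with $z\in\mathcal N_{2\kappa}$.

Let $\chi$ be the indicator function of $\mathcal N_{2\kappa}$. We apply $\Gamma_h\mathcal F_h=1$ to the functions $\chi u$ and $\chi u\,d_F(\cdot,y)/h$, and evaluate at $x$.

At points $z\in\mathcal N_\kappa$ we use Proposition 4.3 with $\delta\ll\kappa$. By (3.10), steps longer than $\delta$ contribute $O(h^\infty)U(z)$. At points $z\notin\mathcal N_\kappa$, the images of both functions under $\mathcal F_h$ are $O(h^{-1}e^{-d_F(z,y)/h})$. By (3.9) with $\theta$ small, these points contribute $O(h^\infty)U(x)$ in total.

Put $M=\sum_{z\in\mathcal N_\kappa}\Gamma_h(x,z)U(z)$. Using $\Gamma_h\ge0$ and (3.4), we get
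$$|u(x)-\Gamma_h(x,y)|\le Ch^2M+O(h^\infty)U(x),\qquad cM\le C\langle n\rangle U(x)+C\,\Gamma_h(x,y).$$
For small $h$ these inequalities give first $\Gamma_h(x,y)\le CU(x)$, and then
$$\Gamma_h(x,y)=u(x)\big(1+O(h^2\langle n\rangle)\big).\tag{5.1}$$
Together with (4.1), this proves Theorem 2.5(i).

### 5.2 Arbitrary pairs

Let $\mathcal I[\psi]$ be the right side of Theorem 2.5(ii) without the factor $1+O(h)$. We call a term *negligible* if it is $O(h^\infty e^{-r/h})$.

Let $I\subset(0,1)$ be compact and $\kappa$ small. By compactness, for $z\in\mathcal N_{2\kappa}$ with $d_F(z,y)/r\in I$, the pairs $(x,z)$ and $(z,y)$ stay in a compact subset of $\Omega$ away from the diagonal. There the excess
$$e(z)=d_F(x,z)+d_F(z,y)-r$$
is smooth and non-negative, and it vanishes on the minimizing geodesics. Integrating over a tube of radius $h^{1/2}$ around one of them gives the lower bound in
$$c\,h^{(d-1)/2}\le e^{r/h}\,\mathcal I[\psi]\le C,\tag{5.2}$$
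and the upper bound is clear.

Put $\chi(z)=\int_0^{d_F(z,y)/r}\psi$, so that $\chi(x)=1$ and $\chi(y)=0$. Then
$$\Gamma_h(x,y)=\sum_{z,z'}\Gamma_h(x,z)\,\mathcal F_h(z,z')\big(\chi(z')-\chi(z)\big)\Gamma_h(z',y).$$
By (3.9) and (3.10), the terms with $z\notin\mathcal N_\kappa$ or $|z-z'|>\delta$ are negligible. In the other non-zero terms, $d_F(z,y)/r$ lies in a small neighbourhood $I$ of $\operatorname{supp}\psi$. So part (i) applies to both factors $\Gamma_h$, with relative error $O(h)$.

Write $z'=z+h\ell$ and use (3.11) and Taylor's formula. The sum over $z'$ becomes
$$h\,\Gamma_h(z,y)\Big(\sum_\ell f(z,\ell)e^{-\ell\cdot p_z}\,\ell\cdot\nabla\chi(z)+O(h)\Big)=h\,\Gamma_h(z,y)\Big(\psi\Big(\frac{d_F(z,y)}r\Big)\frac{p_z\cdot v_z}r+O(h)\Big).$$

The remaining sum over $z$ is a Riemann sum. Since $e\ge0$, we have $|\nabla e|\le C\sqrt e$, so the $k$-th derivatives of $e^{-e/h}$ are $O(h^{-k/2})$. By Poisson summation, the Riemann sum of $e^{-(r+e)/h}$ times a smooth compactly supported amplitude differs negligibly from the integral. Hence
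$$\Gamma_h(x,y)=\mathcal I[\psi]+O(h)\,\mathcal I[\psi_1]+\text{negligible},\tag{5.3}$$
for any function $\psi_1$ of the same kind that is positive on $\operatorname{supp}\psi$.

Choose $\psi_2,\dots,\psi_{d+1}$, each positive on the support of its predecessor. Applying (5.3) to $\psi_1,\dots,\psi_d$ gives
$$\mathcal I[\psi_1]\le C\,\Gamma_h(x,y)+Ch^de^{-r/h}.$$
By (5.2) the last term can be absorbed into the left side. So the error in (5.3) is $O(h)\Gamma_h(x,y)$, which proves Theorem 2.5(ii).

### 5.3 Proof of Corollary 2.6

The uniform bounds follow from (5.1) near the diagonal and from (5.2) elsewhere.

Now fix $x\ne y$. Let $z=z(s,p)$ be the point at arc length $sr$ on the geodesic with initial momentum $p\in\mathfrak f_y$. We have $dz=\Theta(z,y)\,dt\,d\lambda_y$ and $r\,ds=(p_z\cdot v_z)\,dt$. So, with $p$ ranging over a small neighbourhood of $\mathcal M$,
$$\mathcal P_h=\frac{1+O(h)}{(2\pi)^{d-1}}\int\psi(s)\int\Big(\frac{\Theta(z,y)}{\Theta(x,z)}\Big)^{1/2}e^{-e(z)/h}\,d\lambda_y(p)\,ds.\tag{5.4}$$
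Here $e(z)=0$ exactly for $p\in\mathcal M$. Dominated convergence gives (c).

Let $p\in\mathcal M$ belong to the geodesic $\gamma$. Choose a basis of $T_p\mathfrak f_y$ of unit $\lambda_y$-volume, and let $\zeta_1,\dots,\zeta_{d-1}$ be its image under $\partial_pz$. Let $S_y$ and $S_x$ be the Hessians at $z$ of $d_F(\cdot,y)$ and $d_F(\cdot,x)$, and put $S=S_y+S_x$. Then $S$ is positive semidefinite, $Sv_z=0$, and the Hessian of $e$ in $p$ is $(\zeta_i\cdot S\zeta_j)$.

Modulo the Hamiltonian vector field, the linearized flow carries the chosen basis to the vectors
$$(\zeta_i,S_y\zeta_i)=(\zeta_i,-S_x\zeta_i)+(0,S\zeta_i).$$
The first summand is tangent to the family of geodesics that end at $x$. At $x$ it therefore projects to a multiple of $v_x$. The second is tangent to $\mathfrak f_z$, and $(x,z)\in\Omega$. Hence the corank of the Hessian equals the order of conjugacy of $\gamma$, and
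$$\Theta_\gamma=\Theta(x,z)\,\big|\det(v_z/|v_z|^2,S\zeta_1,\dots,S\zeta_{d-1})\big|.$$
Multiplying by $\Theta(z,y)=|\det(v_z,\zeta_1,\dots,\zeta_{d-1})|$, we get
$$\det(\zeta_i\cdot S\zeta_j)=\Theta_\gamma\,\Theta(z,y)/\Theta(x,z).$$
If $k=0$, the compact set $\mathcal M$ is discrete, and Laplace's method in (5.4) gives (a).

Near each point of $\mathcal M$ the function $e$ is uniformly convex in $d-1-k$ directions. This gives the upper bound in (b). At a point of order $k$, choose coordinates $(\xi,\eta)$ with $\eta\in\mathbb R^k$ along the kernel of the Hessian. Since $e\ge0$, its Taylor series has no term cubic in $\eta$ alone. So $e\le C(|\xi|^2+|\eta|^4)$, which gives the lower bound. □

## 6 The mass gap at low temperatures

We return to the models of Section 3. All constants are uniform in $(w,t)$.

Put $A=E''(0)$ and $V_{jk}=-A_{jk}$ for $j\ne k$, with $V_{jj}=0$. Then $V\ge0$, $V_{jk}\ge J$ for nearest neighbours, and $A_{jj}\ge m+\sum_kV_{jk}$. For $|s|\le m/2$, expand $B_s=(A+s)^{-1}$ in powers of $V$. This shows that $B_s$ is non-negative, decays exponentially, and has row sums at most $1/(m+s)$. It also gives
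$$B_s(j,j)\ge c,\qquad B_s(j,k)\ge cB_s(j,k')\quad(|k-k'|\le R),\tag{6.1}$$
$$B_{s'}(j,k)\le e^{-c(s'-s)|j-k|}B_s(j,k)\qquad(s<s').\tag{6.2}$$
For the inverse Hessian take $\varepsilon=m/16$. Then $G=B_0$ and $K=\varepsilon B_\varepsilon$, so (3.3) holds. The bound (3.2) follows from $\partial G=-G(\partial A)G$. This proves Proposition 3.1 in that case.

From now on we assume Hypothesis 2.2. Fix a finite set $\Lambda$, and write $\mu=\mu_\Lambda^\omega$ and $E=E_\Lambda(\cdot|\omega)$. Let $\partial\Lambda$ be the set of sites outside $\Lambda$ within distance $R$ of it. For a finite set $S\ne\emptyset$ put
$$\rho_i=e^{-\kappa\operatorname{dist}(i,S)},\qquad\Phi=\sum_{i\in\Lambda}\rho_i\sigma_i^2,\qquad\Phi_\omega=\sum_{k\in\partial\Lambda}\rho_k\omega_k^2.$$

**Lemma 6.1.** *In cases (L) and (C), for a small fixed $\kappa>0$, we have $\sum_{i\in\Lambda}\rho_i\sigma_i\partial_iE\ge\frac m4\Phi-C\Phi_\omega$.*

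*Proof.* Let $\omega=0$. The on-site terms give at least $m\Phi$. The pair terms give $\frac J2\sum_{i,k}(\rho_i\sigma_i-\rho_k\sigma_k)W'(\sigma_i-\sigma_k)$. Write
$$\rho_i\sigma_i-\rho_k\sigma_k=\tfrac12(\rho_i+\rho_k)(\sigma_i-\sigma_k)+\tfrac12(\rho_i-\rho_k)(\sigma_i+\sigma_k).$$
Since $J\theta W'\ge-m\theta^2/(4N_R)$ and $|W'|\le C|\theta|$, the pair terms are at least $-(m/2+C\kappa)\Phi$. A boundary condition changes $\partial_iE$ by at most $C\sum|\omega_k|$, summed over the $k\in\partial\Lambda$ within distance $R$ of $i$. The Cauchy–Schwarz inequality completes the proof. □

On $L^2(\mu)$ let $L=-\beta^{-1}\Delta+\nabla E\cdot\nabla$. Put $\|u\|_+^2=\langle u,(L+1)u\rangle$, and let $P$ be the projection onto the constants. On $L^2(\mu)\otimes\mathbb R^\Lambda$ let $L^{(1)}=L+E''(\sigma)$. The operators are defined by closure from $C_0^\infty$, and $e_j$ denotes the constant unit vector at $j$.

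We recall the Helffer–Sjöstrand formula [HS, Sj1]. If $L^{(1)}\ge\lambda>0$, then $L\ge\lambda$ on the range of $P^\perp=1-P$, and
$$\beta\operatorname{Cov}_\mu(f,g)=\langle\nabla f,(L^{(1)})^{-1}\nabla g\rangle.\tag{6.3}$$

In case (L), put $Y=E''(\sigma)-A$ and $\eta=\beta^{-1/2}+\max_{\partial\Lambda}|\omega_k|$. We assume that $\eta$ is small.

**Lemma 6.2.** *In case (L), $\|Y_{jk}u\|\le C\eta\|u\|_+$.*

*Proof.* Let $u\in C_0^\infty$ be real, and take $S=\{j\}$. Integration by parts gives
$$\mu\Big(u^2\sum_i\rho_i\sigma_i\partial_iE\Big)\le C\beta^{-1}\|u\|^2+2\beta^{-1/2}\mu(\Phi u^2)^{1/2}\|u\|_+.$$
By Lemma 6.1 it follows that $\|\sigma_ju\|\le C\eta\|u\|_+$. Condition (L) gives
$$|Y_{jk}|\le C|\partial_jE|+C\sum_{|i-j|\le R}|\sigma_i|.$$
Insert this bound for $Y_{jj}$ into the identity
$$\|u\,\partial_jE\|^2=\beta^{-1}\mu\big(E''_{jj}u^2+2u\,\partial_ju\,\partial_jE\big).$$
We get $\|u\,\partial_jE\|\le C\beta^{-1/2}\|u\|_+$, and the lemma follows. □

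Since $Y$ has finite range and the operator $A$ is at least $m$, we obtain $L^{(1)}\ge m/2$ for small $\eta$. Hence $L\ge m/2$ on the range of $P^\perp$.

**Lemma 6.3.** *In case (L), let $(\Pi,\lambda)$ be $(1,0)$ or $(P^\perp,m/2)$. If $u=\Pi u$ solves $\Pi L^{(1)}u=\Pi\varphi$, then*
$$\|u_j\|\le\sum_kB_{\lambda-m/4}(j,k)\|\varphi_k\|.$$

*Proof.* Define $n_j\ge0$ by $(A_{jj}+\lambda)n_j^2=\langle u_j,(L+A_{jj})u_j\rangle$, with $n_j=0$ outside $\Lambda$. Then $\|u_j\|\le n_j$ and $\|u_j\|_+\le Cn_j$. Testing the $j$-th equation with $u_j$ and using Lemma 6.2 gives
$$((A+\lambda)n)_j\le C\eta\sum_{|k-j|\le R}n_k+\|\varphi_j\|.$$
This is trivial where $n_j=0$, so it holds on all of $\mathbb Z^d$. Apply $B=B_{\lambda-m/4}$ and use (6.1). We get $n+\frac m4Bn\le C\eta Bn+B\|\varphi_\cdot\|$, and $\eta$ is small. □

In case (C) the same test works for $\Pi=1$ and every $\omega$. There one takes $n_j=\|u_j\|$ and replaces $A_{jj}$ by $m+\sum_kV_{jk}$. So (6.3) gives
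$$|\operatorname{Cov}_\mu(f,g)|\le C\sum_{j,k}e^{-c|j-k|}\|\partial_jf\|\,\|\partial_kg\|,\tag{6.4}$$
for small $\eta$ in case (L) and for all $\omega$ in case (C).

*Proof of (3.3) in case (L).* Take $\omega=0$. By (6.3) the finite volume kernel is $G_\Lambda=P(L^{(1)})^{-1}P$. The Feshbach formula gives $G_\Lambda^{-1}=A+\Sigma$ on $\Lambda$, where
$$\Sigma_{jk}=\mu(Y_{jk})-\langle Ye_j,(P^\perp L^{(1)}P^\perp)^{-1}P^\perp Ye_k\rangle.$$
Lemmas 6.2 and 6.3, together with (6.1), show that $|\Sigma|\le C\beta^{-1/2}B_{m/4}$. By Proposition A.1 and a diagonal argument, the same representation and bound hold in infinite volume.

Let $\varepsilon=m/16$, $0\le s\le\varepsilon$, $\delta=C_1\beta^{-1/2}$ and $B=B_{s+\delta}$. For large $\beta$ we have $\delta\le m/64$, and the resolvent identity gives $BB_{m/4}\le8B/m$. With a suitable $C_1$, therefore,
$$0\le B(\delta-\Sigma)\le2\delta B.$$
Summing the series $(A+\Sigma+s)^{-1}=\sum_n(B(\delta-\Sigma))^nB$, we obtain
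$$B_{s+\delta}\le(A+\Sigma+s)^{-1}\le B_{s-\delta}.\tag{6.5}$$
For $s=0$ the middle term is $G$, and for $s=\varepsilon$ it is $K/\varepsilon$. So (6.1) and (6.2) give (3.3), and the bound on the row sums of $G$ follows as well. □

The formula for the Hamiltonian $H_\infty$ of the inverse Hessian in Theorem 2.4 follows by Fourier transformation. By (6.5) with $s=0$, the body $\mathfrak k_w$ lies between $\{H_\infty\le-\delta\}$ and $\{H_\infty\le\delta\}$. This completes the proof of Theorem 2.4.

## 7 The mass gap for convex potentials

We assume (C), and rescale the spins so that $\beta=1$. Let $\Lambda$ be a cube and $\omega=0$. Now $E''(\sigma)=\operatorname{diag}(q_j)-V$, where
$$q_j=D''(w+tj,\sigma_j)+\sum_kV_{jk}.$$
By (6.4), $\varepsilon G_\Lambda$ has absolute row sums at most $1/4$ for small $\varepsilon$. The resolvent identity gives $K_\Lambda=\varepsilon P(L^{(1)}+\varepsilon P)^{-1}P$.

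We expand the semigroup of $L^{(1)}+\varepsilon P$ in powers of $V$:
$$K_\Lambda(j,k)=\varepsilon\int_0^\infty\!\!\int\mathcal W_\varepsilon(X)\,\mathsf V_T(dX)\,dT,\qquad G_\Lambda(j,k)=\int_0^\infty\!\!\int\mathcal W_0(X)\,\mathsf V_T(dX)\,dT.\tag{7.1}$$
Here $X:[0,T]\to\Lambda$ runs over step functions from $k$ to $j$. The positive measure $\mathsf V_T$ is Lebesgue measure in the jump times, with a factor $V_{ii'}$ for each jump from $i$ to $i'$. Finally $\mathcal W_\varepsilon(X)=\mu(\psi_T^\varepsilon)$, where
$$\partial_s\psi_s^\varepsilon=-(L+q_{X(s)}+\varepsilon P)\psi_s^\varepsilon,\qquad\psi_0^\varepsilon=1.$$

**Lemma 7.1.** *For small $\varepsilon$, uniformly in $\Lambda$, $T$ and $X$,*
$$e^{-C\varepsilon T}\,\mathcal W_0(X)\le\mathcal W_\varepsilon(X)\le e^{-c\varepsilon T}\,\mathcal W_0(X).$$

*Proof.* Without changing $L$, replace $q_j(\theta)$ by $q_j(\vartheta(\theta))$. Here $\vartheta$ is smooth and bounded, with $\vartheta(0)=0$ and $0\le\vartheta'\le1$. Our estimates will be uniform in $\vartheta$. As $\vartheta$ tends to the identity, the semigroups converge strongly, since $C_0^\infty$ is a common core. So we may assume that $q_j$ and $q_j'$ are bounded.

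Write $\psi_s=\psi_s^0$. Let $\tilde\psi_s$ solve $\partial_s\tilde\psi_s=(L+q_{X(s)})\tilde\psi_s$ with $\tilde\psi_T=1$. Both functions are bounded above and away from zero, and $\mu(\psi_s\tilde\psi_s)=\mathcal W_0$ for all $s$.

*Step 1: $\log\psi_s$ and $\log\tilde\psi_s$ are uniformly Lipschitz.* By time reversal it suffices to treat $\psi_s$. The Feynman–Kac formula reads
$$\psi_s(\sigma)=\mathbb E_\sigma\exp\Big(-\int_0^sq_{X(s-r)}(\sigma(r))\,dr\Big),$$
where $\sigma(r)$ is the diffusion generated by $-L$. Since $E$ is $m$-convex, the derivative of its flow has norm at most $e^{-mr}$. Hence
$$|\nabla\log\psi_s|\le\int_0^se^{-mr}\,\widetilde{\mathbb E}\,|q'_{X(s-r)}(\sigma(r))|\,dr,\tag{7.2}$$
where $\widetilde{\mathbb E}$ refers to the law weighted by the Feynman–Kac factor. In particular $M=\sup_{s,\sigma}|\nabla\log\psi_s|$ is finite. Under the weighted law, the diffusion has the additional drift $2\nabla\log\psi_{s-r}$.

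Fix a site $i$ and an even integer $k\ge\max\{b,2\}$, and put
$$Y(r)=\widetilde{\mathbb E}\sum_le^{-|l-i|}\sigma_l(r)^k.$$
In Itô's formula, the on-site force contributes at most $-c|\sigma_l|^{k+a-2}+C$ per site. The harmonic coupling contributes at most $CY$ in total. The additional drift contributes at most $CM|\sigma_l|^{k-1}$ per site. The inequalities of Young and Jensen give
$$\dot Y\le-cY^{1+(a-2)/k}+C(1+M)^{(k+a-2)/(a-1)}.$$
So $Y(r)\le Cr^{-k/(a-2)}+C(1+M)^{k/(a-1)}$, whatever the initial configuration. Since $|q'|\le C\langle\theta\rangle^b$ and $b<a-2$, (7.2) yields
$$M\le C+C(1+M)^{b/(a-1)}.$$
Thus $M\le C$.

*Step 2: functional inequalities.* We use the following result [BP, Theorem 1.4]. A probability density $e^{-V_1-V_2}$, with $V_1$ $m$-convex and $V_2$ $M$-Lipschitz, is the image of the standard Gaussian under a map whose Lipschitz constant depends only on $m$ and $M$.

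It follows that the measures $\nu_s=\psi_s\tilde\psi_s\,\mu/\mathcal W_0$ satisfy a uniform Poincaré inequality. It also follows that $\mu(e^{l-\mu(l)})$ is bounded in terms of $m$ and the Lipschitz constant of $l$. Put
$$\xi=\frac{\mu(\psi_s)}{\psi_s},\qquad\tilde\xi=\frac{\mu(\tilde\psi_s)}{\tilde\psi_s},\qquad Z=\frac{\mu(\psi_s)\mu(\tilde\psi_s)}{\mathcal W_0}=\nu_s(\xi)=\nu_s(\tilde\xi).$$
The exponential bound and Jensen's inequality give $c\le Z\le C$ and $\nu_s(\xi^2+\tilde\xi^2)\le C$.

*Step 3: the ratio.* The bounded function $\phi=\psi_s^\varepsilon/\psi_s$ satisfies
$$\partial_s\phi=(-L+2\nabla\log\psi_s\cdot\nabla)\phi-\varepsilon Z^{-1}\xi\,\nu_s(\tilde\xi\phi).$$
Let $\bar\phi$ and $\varsigma^2$ be its mean and variance under $\nu_s$. Differentiating, integrating by parts and using Step 2, we find
$$\partial_s\bar\phi=-\varepsilon\nu_s(\tilde\xi\phi)=-\varepsilon\big(Z\bar\phi+O(\varsigma)\big),$$
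$$\tfrac12\partial_s\varsigma^2=-\nu_s(|\nabla\phi|^2)-\varepsilon Z^{-1}\nu_s\big(\xi(\phi-\bar\phi)\big)\,\nu_s(\tilde\xi\phi)\le-c\varsigma^2+C\varepsilon\varsigma(|\bar\phi|+\varsigma).$$
Initially $\bar\phi=1$ and $\varsigma=0$. Fix $\kappa>0$ so small that $c\bar\phi\le Z\bar\phi+O(\varsigma)\le C\bar\phi$ in the cone $\varsigma\le\kappa\bar\phi$. On the boundary of this cone,
$$\partial_s(\varsigma^2-\kappa^2\bar\phi^2)\le(-c\kappa^2+C\varepsilon)\bar\phi^2,$$
which is negative for small $\varepsilon$. So the cone is preserved, and $-C\varepsilon\le\partial_s\log\bar\phi\le-c\varepsilon$. Since $\bar\phi(T)=\mathcal W_\varepsilon/\mathcal W_0$, the lemma follows. □

*Proof of (3.3) in case (C).* Jensen's inequality and the moment bound (A.1) give $e^{-CT}\le\mathcal W_0\le1$. Keep a single nearest neighbour path in (7.1). With Lemma 7.1 we get
$$G_\Lambda(j,k)\ge K_\Lambda(j,k)/\varepsilon\ge e^{-C_1(1+|j-k|)}.$$
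Every path from $k$ to $j$ has at least $|j-k|/R$ jumps. For small $\kappa>0$, the times $T\le\kappa|j-k|$ therefore contribute at most $Ce^{-(C_1+1)|j-k|}$ to (7.1). By Lemma 7.1, the other times contribute at most $\varepsilon e^{-c\varepsilon\kappa|j-k|}G_\Lambda(j,k)$ to $K_\Lambda(j,k)$.

This proves (3.3) uniformly in $\Lambda$. By Proposition A.1 and (6.4), it passes to the infinite volume limit. □

## Appendix A. The thermodynamic limit

**Proposition A.1.** *Under Hypothesis 2.2, each model of Section 3 has exactly one tempered Gibbs measure. It is the limit of $\mu_\Lambda^0$ along increasing cubes, all moments converge, and (3.2) holds.*

*Proof.* *Existence.* With the notation of Lemma 6.1, let $Z(s)=\mu_\Lambda^\omega(e^{s\beta\Phi})$. For $s\le m/16$ this is finite, because $E_\Lambda\ge\frac m4|\sigma|^2-C_{\Lambda,\omega}\langle\sigma\rangle$. Lemma 6.1 and integration by parts give
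$$(m/4-2s)Z'(s)\le C(|S|+\beta\Phi_\omega)Z(s).$$
Hence
$$\mu_\Lambda^\omega\Big(\exp\Big(\frac{m\beta}{16}\sum_{i\in S}\sigma_i^2\Big)\Big)\le e^{C(|S|+\beta\Phi_\omega)}\qquad(S\subset\Lambda).\tag{A.1}$$
So the measures $\mu_\Lambda^0$ are tight, with uniformly bounded moments. Since the interaction has finite range, their limit points are tempered Gibbs measures.

For tempered $\omega$ we have $\Phi_\omega\to0$ as $\Lambda$ increases. Therefore every tempered Gibbs measure $\nu$ satisfies
$$\nu\big(|\sigma_i|>\delta\text{ for all }i\in S\big)\le e^{(C-m\beta\delta^2/16)|S|}.\tag{A.2}$$

*Uniqueness.* Let $f$ be local and bounded, with bounded gradient. Differentiate $\mu_\Lambda^{s\omega}(f)$ in $s$ and apply (6.4). This gives
$$|\mu_\Lambda^\omega(f)-\mu_\Lambda^0(f)|\le C_f\sum_{k\in\partial\Lambda}e^{-c|k|}|\omega_k|.\tag{A.3}$$
In case (C) this holds for all $\omega$, and uniqueness follows. In case (L) it holds when $|\omega_k|\le\delta$ on $\partial\Lambda$, for a small fixed $\delta$. There we add a Peierls argument.

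Sample two tempered Gibbs measures independently. Call a site *bad* if either of its spins exceeds $\delta$ in modulus. Let $\mathcal Z$ consist of the complement of $[-2n,2n]^d$ and of all bad sites joined to it by a chain of bad sites with steps of length at most $R$. Put $\Lambda=\{i:\operatorname{dist}(i,\mathcal Z)>R\}$.

The event that $\Lambda$ equals a given set depends only on the spins outside that set, and no site of $\partial\Lambda$ is bad. For large $\beta$, (A.2) and a count of self-avoiding chains show that $\Lambda\supset[-n,n]^d$ with probability tending to one. Conditioning on the outside of $\Lambda$ and applying (A.3) to both samples shows that the two measures agree on $f$. The convergence statements now follow from (A.1).

*Regularity.* A derivative $\partial_{w,t}^\alpha G_\Lambda(j,k)$ is a sum of joint cumulants of $\sigma_j$, $\sigma_k$ and derivatives of local energy terms. A derivative of order $l$ of a term at the site $i$ is bounded by $\langle i\rangle^l$ times a polynomial in the nearby spins. The same is true of its gradient.

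Any $N$ sites of diameter $\rho$ split into two groups at distance at least $\rho/(N-1)$. The joint cumulant is a combination of covariances between products from the two groups, with products of moments as coefficients. By (6.4) and (A.1) it decays like $e^{-c\rho/N}$.

Summing over the sites gives (3.2) uniformly in $\Lambda$. By the Arzelà–Ascoli theorem, the bound passes to the limit. □
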